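# Iyama's finiteness theorem beyond finite length

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Call X′ a *complement* of an object X if End(X ⊕ X′) has finite global dimension. A category *has complements* if each of its objects has a complement in it.

### Previously known results

- Iyama [I1] proved that every finitely generated module over an Artin algebra has a complement. Ringel [Ri] showed that Iyama's endomorphism ring is strongly quasihereditary, of global dimension at most the length |X|.
- Conde [C, Theorem 1.2, Corollary 4.7] constructed left strongly quasihereditary complements in any abelian length category from Gabriel–Roiter measures. Her bound is the number of steps of the construction, again at most |X|.
- In Krull dimension one, complements exist for lattices over orders in *semisimple* algebras, over a complete discrete valuation ring [I2, I3]. Noncommutative resolutions were known for artinian rings and for *reduced* complete one-dimensional rings; see [Le] and [DITV, Introduction].
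- In higher dimension, [D+] constructs noncommutative resolutions from syzygies, in particular from syzygies of finite length modules over regular rings. A complete complex normal surface singularity has some noncommutative resolution exactly when it is rational [DITV].

We remove the finite length hypothesis from the theorem of Iyama and Conde. For complete local ℂ-algebras we determine exactly when complements exist. To my knowledge, Theorems A–E are new.

### Results

Throughout, R is a commutative noetherian Nagata ring. This includes fields, ℤ, complete local rings, and finitely generated algebras over them. An *R-category* is an additive R-linear category whose Hom-modules are finitely generated. For an object X of any R-linear category, put

ann X = {r ∈ R : r·1_X = 0}, dim X = dim R/ann X.

Categories *with images* are defined in §2. They include all abelian categories. The complements we construct in module categories are finitely generated.

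**Theorem A.** *In an R-category with images, every object X with dim X ≤ 1 has a complement. If dim X = 0, the complement can be chosen so that End(X ⊕ X′) is left strongly quasihereditary, of global dimension at most length_R End(X).*

No chain condition is imposed on X. Three special cases are:

1. Every object of a Hom-finite abelian category over a field, such as a coherent sheaf on a projective scheme, has a left strongly quasihereditary complement.
2. Every finitely generated module of dimension at most one over a module-finite R-algebra has a complement. In particular, every one-dimensional Nagata ring, reduced or not, has a noncommutative resolution.
3. Over a complete discrete valuation ring, every lattice over an order in an *arbitrary* finite-dimensional algebra has a complement that is a lattice. So every such order has finite representation dimension in the sense of [I2].

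**Theorem B.** *In a triangulated R-category with a bounded t-structure, every object of dimension at most one has a complement.*

**Theorem C.** *Let Γ be an Auslander regular module-finite R-algebra, for example a regular ring R of finite Krull dimension. Let X be a finitely generated Γ-module that is projective outside a closed subset of Spec R of dimension at most one. Then Γ ⊕ X has a complement.*

This covers all vector bundles on the punctured spectrum of a complete regular local ring. It also covers all torsion-free modules over such a ring of dimension three, and all reflexive modules in dimension four.

**Theorem D.** *Let R be a complete noetherian local ℂ-algebra with residue field ℂ. Then mod R has complements if and only if dim R ≤ 2 and, for every prime 𝔭 with dim R/𝔭 = 2,*

- *R_𝔭 is a principal ideal ring, and*
- *the normalization of R/𝔭 is a rational singularity (possibly regular).*

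The proof also shows that "one" cannot be replaced by "two" in Theorems A–C.

Finally, we sharpen the length bound in Conde's original setting. Let σ(X) be the largest multiplicity [X : S] of a simple *subobject* S of X.

**Theorem E.** *Every nonzero object X of an abelian length category has a left strongly quasihereditary complement of global dimension at most σ(X). For every n ≥ 2 there is a module X over a finite-dimensional algebra with σ(X) = n and gl.dim End(X ⊕ X′) ≥ n − 1 for all X′.*

In Theorem E the complement is Iyama's; the estimate and its near-optimality are new. No bound sublinear in |X| is claimed.

The main new step is Proposition 3.3. It filters X so that the layer rings are orders in semisimple algebras, and realizes the *reflexive* modules over each layer as subobjects of powers of X. This leaves the deeper layers unchanged, so an induction is possible.

## 2. Preliminaries

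The first lemma is standard; compare [APT].

**Lemma 2.1.** *Let e be an idempotent of a noetherian ring Γ. Suppose eΓe and Γ/ΓeΓ have finite global dimension, and ΓeΓ has finite projective dimension on one side. Then Γ has finite global dimension.*

*Proof.* By symmetry, work with right modules. By change of rings, all Γ/ΓeΓ-modules have projective dimension at most some a over Γ. Put b = gl.dim eΓe. For a Γ-module N, take a projective resolution P of Ne of length at most b. The homology of the augmented complex P ⊗_{eΓe} eΓ → N is killed by e. Hence pd N ≤ a + b + 1. ∎

An additive category *has images* if it has a proper factorization system. This means a class of epimorphisms, called *covers*, and a class of monomorphisms, called *inclusions*, both closed under composition with isomorphisms, such that:

- every morphism is a cover followed by an inclusion;
- if p is a cover, u is an inclusion and gp factors through u, then g factors through u.

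The definition is self-dual. Both classes are closed under composition and finite direct sums. Split epimorphisms are covers, and split monomorphisms are inclusions (see [AHS, §14]). Idempotents split, since a factorization e = up of an idempotent satisfies pu = 1. Abelian categories have images. So do categories of lattices, using surjections and injections.

A *subobject* is an inclusion, up to isomorphism. We say Y *generates* V if there is a cover Yⁿ → V. This relation is transitive.

Now work in an R-category with images. For an R-submodule P ⊆ Hom(Y,X) with generators f₁,…,fₙ, let PY ⊆ X be the image of (f₁,…,fₙ): Yⁿ → X. It is the smallest subobject through which all members of P factor. The second axiom gives:

(∗) A morphism g with source PY factors through a given subobject of its target if and only if gf does for every f ∈ P.

The *trace* of Y in X is t_Y X = Hom(Y,X)Y. Call a subobject Z ⊆ X *closed* if every morphism Z → X factors through the inclusion of Z. Traces are closed, by (∗). If Z is closed, then Hom(X,Z) is a two-sided ideal of End(X).

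Let Σ ⊆ R be multiplicative. Localizing all Hom-modules at Σ gives a category with images, whose covers and inclusions are the old ones up to isomorphism. Each axiom follows by clearing denominators. The constructions PY and t_Y X commute with localization.

## 3. Reduction to orders

The next lemma combines Iyama's radical construction [I1] with the splitting projectives of Auslander and Smalø [AS].

**Lemma 3.1.** *Let Y be a nonzero object of dimension zero in an R-category with images, and let J = rad End(Y). Then JY does not generate Y.*

*Proof.* Hom-modules between subobjects of Y have finite length, so the Krull–Schmidt theorem applies. Write Y = ⊕Y_a with each Y_a indecomposable. Then JY = ⊕Y′_a, where Y′_a = rad(Y,Y_a)Y.

Since J is nilpotent, some nonzero g ∈ End(Y) satisfies gJ = 0. Thus JY ≠ Y by (∗). Among the indices with Y′_a ≠ Y_a, choose a maximizing the length of Hom(Y,Y_a).

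Then Y_a is not a summand of any Y′_b. Indeed, if Y′_b = Y_b, then Y_b ≇ Y_a. Otherwise Hom(Y,Y′_b) is strictly shorter than Hom(Y,Y_b), hence strictly shorter than Hom(Y,Y_a).

So every morphism JY → Y_a is radical, and by (∗) it factors through Y′_a. Therefore JY does not generate Y_a, nor Y. ∎

Let Y ≠ 0 have finite dimension d. Let Σ_Y be the complement in R of the union of the primes 𝔭 ⊇ ann Y with dim R/𝔭 = d. Then Σ_Y⁻¹End(Y) is an Artin algebra.

A *layer* of Y is a nonzero quotient ring B of End(Y) such that B → Σ_Y⁻¹B is injective and Σ_Y⁻¹B is semisimple.

**Lemma 3.2.** *There is a closed subobject Z ⊆ Y, generated by Y, such that End(Y)/Hom(Y,Z) is a layer of Y.*

*Proof.* Write E = End(Y) and Σ = Σ_Y. Let N ⊆ E be the preimage of rad Σ⁻¹E. Consider the closed subobjects Z generated by Y for which I = Hom(Y,Z) contains N and contains no s·1_Y with s ∈ Σ. By Lemma 3.1 in the localized category, t_{NY}Y is one of them. Since E is noetherian, we may choose Z with I maximal. Then Σ⁻¹(E/I) is nonzero and semisimple.

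Suppose sf ∈ I, with s ∈ Σ and f ∈ E. Put U = (I + Rf)Y and Z′ = t_U Y. By (∗), s·1_U factors through Z = IY. As Z is closed, sg factors through Z for every g: U → Y. Applying (∗) again gives s·Hom(Y,Z′) ⊆ I.

Hence Z′ belongs to the family under consideration. Since Hom(Y,Z′) ⊇ I + Rf, maximality gives f ∈ I. ∎

A finitely generated right B-module F is *reflexive* if F → F\*\* is bijective, where (−)\* = Hom_B(−,B). Call B *good* if End_B(B ⊕ F) has finite global dimension for some reflexive F.

**Proposition 3.3.** *Let X be an object of finite dimension in an R-category with images. If every layer of every nonzero subobject of X is good, then X has a complement.*

*Proof.* We show that every subobject Y ⊆ X generated by X has a complement generated by Y. This is trivial for Y = 0. Otherwise, Hom(X,Y) has annihilator ann Y. We use lexicographic induction on the pair

( d = dim Y, Σ_{dim R/𝔭 = d} length Hom(X,Y)_𝔭 ).

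Choose Z as in Lemma 3.2, and put E = End(Y), I = Hom(Y,Z) and B = E/I. If Hom(X,Z) and Hom(X,Y) agreed after localizing at Σ_Y, then (∗) would give s·1_Y ∈ I for some s ∈ Σ_Y, which is false. So induction applies to Z. It gives an object W, generated by Z and having Z as a summand, with gl.dim End(W) < ∞.

*Realizing a reflexive module.* Choose a reflexive module G = B ⊕ F whose endomorphism ring has finite global dimension. Dualizing a finite presentation of F\* and adding a copy of B gives an exact sequence

0 → G → Bⁿ → Bᵐ

such that every homomorphism G → B extends to Bⁿ. Let P ⊆ Eⁿ = Hom(Y,Yⁿ) be the preimage of G, and put V = PY. Then Zⁿ ⊆ V ⊆ Yⁿ, and Y is a direct summand of V.

Lift the matrix Bⁿ → Bᵐ to φ: Yⁿ → Yᵐ. By (∗), φ maps V into Zᵐ. Hence every morphism Y → V reduces modulo I to an element of G. This proves Hom(Y,V) = P.

Since Z is closed, endomorphisms of V preserve Zⁿ. They therefore act on P/Hom(Y,Zⁿ) = G, giving a ring homomorphism

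θ: End(V) → End_B(G).

By (∗), ker θ = Hom(V,Zⁿ). The map θ is also surjective. Indeed, an endomorphism of G extends to Bⁿ and lifts to some ψ ∈ End(Yⁿ). Then ψP ⊆ P, so ψ restricts to V by (∗).

*Gluing.* Put M = V ⊕ W and Γ = End(M), and let e be the projection onto W. Since W is generated by the closed subobject Z, every morphism W → V factors through Zⁿ. Conversely, Zⁿ ∈ add W. Therefore

ΓeΓ = Hom(M, Zⁿ ⊕ W), Γ/ΓeΓ ≅ End_B(G), eΓe = End(W).

The first of these is a projective right Γ-module, so Lemma 2.1 applies. Finally, M is generated by Y and has Y as a summand. ∎

**Proof of Theorem A in dimension zero.** All layers are semisimple, so we may always take F = 0 and V = Y. The proof above produces a chain

X = Z₀ ⊋ Z₁ ⊋ ⋯ ⊋ Z_ℓ = 0.

The modules Hom(X,Z_i) strictly decrease, so ℓ ≤ length_R End(X).

Put 𝒞_i = add(⊕_{j≥i} Z_j). The inclusion Z_{i+1} → Z_i is a monic right 𝒞_{i+1}-approximation, and 𝒞_i/[𝒞_{i+1}] is semisimple. So the 𝒞_i form a right complete total rejective chain. Running the construction in the opposite category gives a left one. By [C, Theorem 3.8], a left complete total rejective chain of length ℓ gives a left strongly quasihereditary ring of global dimension at most ℓ. ∎

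## 4. Dévissage and dimension one

Let 𝒳 be an R-category and H an R-linear functor from 𝒳 to an R-linear abelian category. Say that H *lifts images* if, for each f: Y → X, there is a morphism u: U → X such that:

- Hu is a monomorphism with image im Hf;
- every g: Y′ → X with im Hg ⊆ im Hf factors through u.

For f = 0, write X₀ → X for such a morphism. Let 𝒳′ be the full subcategory of objects killed by H.

**Proposition 4.1.** *Let c ∈ {0,1}, and assume Theorem A holds in dimensions at most c. Suppose that:*

1. *H lifts images, and dim HX ≤ c for all X;*
2. *each X₀ → X extends to a complex 0 → Wₙ → ⋯ → W₁ → X₀ → X, with all W_j ∈ 𝒳′, which becomes exact under Hom(Y,−) for every Y ∈ 𝒳;*
3. *𝒳′ has complements.*

*Then 𝒳 has complements.*

Condition 2 holds in particular if X₀ → X is monic in 𝒳.

*Proof.* Let ℰ be the quotient of 𝒳 by the ideal of morphisms killed by H. Declare p to be a cover if Hp is epic. Declare u: U → X to be an inclusion if Hu is monic and every g with target X and im Hg ⊆ im Hu factors through u in ℰ. Since H is faithful on ℰ and lifts images, ℰ has images. Its objects have dimension at most c.

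So, given X, there is M = X ⊕ X′ with gl.dim End_ℰ(M) < ∞. Choose W ∈ 𝒳′ with gl.dim End(W) < ∞ such that add W contains M₀ and the objects W_j of condition 2 for M. Let Γ = End_𝒳(M ⊕ W), with e the projection onto W.

Then ΓeΓ is the ideal of endomorphisms killed by H. It has finite projective dimension by condition 2, and Γ/ΓeΓ = End_ℰ(M). Apply Lemma 2.1. ∎

Now let B be a layer of an object Y of dimension d ∈ {1,2}. Put Σ = Σ_Y and A = Σ⁻¹B. Let O be the integral closure of the image of R in the centre of A. Since R is Nagata, O is finite over R. It is a product of normal domains of dimension d. We say *divisorial* for "reflexive over O".

We use these classical facts about O-orders in A [AG; Re, §§10, 11, 21].

- Every order lies in a maximal order.
- An order is maximal exactly when it is divisorial and is maximal at each height one prime.
- Over a Dedekind domain, maximal orders are hereditary, and a full lattice in A with maximal left order has maximal right order.

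**Proposition 4.2.** *Assume Theorem A holds in dimensions at most d − 1. There is a maximal O-order B′ ⊇ B with the following property: if the category ℳ of divisorial right B′-lattices has complements, then B is good.*

*Proof.* A *lattice* will mean a finitely generated Σ-torsion-free right B-module L, viewed inside Σ⁻¹L. Since A is semisimple, L ⊆ L\*\* ⊆ Σ⁻¹L. Let ℛ be the category of B-reflexive lattices. It contains the dual of every finitely generated left B-module: such a dual is a summand of its bidual, and the two have the same localization. Functoriality of the bidual gives:

(†) An A-linear map sending L into L′ ∈ ℛ also sends L\*\* into L′.

*Step 1: choosing B′ with ℳ ⊆ ℛ.* Take a maximal order B₁ ⊇ OB and set

C = {x ∈ A : B₁x ⊆ B}.

This is the dual of the left B-module B₁, so C ∈ ℛ. It is also a full left B₁-lattice. Let C′ be its divisorial hull, and put

B′ = {x ∈ A : C′x ⊆ C′}.

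By the facts above, B′ is a maximal order containing B.

The ideal 𝔞 = ann_O(C′/C) lies in no height one prime. Left multiplication by any element of 𝔞C′ sends B′ into C. By (†), it sends (B′)\*\* into C. Localizing at the height one primes gives C′·(B′)\*\* ⊆ C′. Hence (B′)\*\* = B′.

Now let L ∈ ℳ and x ∈ L\*\*. By (†), every g ∈ Hom_{B′}(L,B′) sends x into B′. At each height one prime 𝔮 of O, the module L_𝔮 is projective over B′_𝔮, so x ∈ L_𝔮 by the dual basis lemma. As L is divisorial, x ∈ L. Thus ℳ ⊆ ℛ. It is a full subcategory, because homomorphisms of lattices extend A-linearly.

*Step 2: dévissage.* For L ∈ ℛ, let ρL be the divisorial hull of LB′, and put HL = ρL/L. This is functorial. Some element of Σ kills HL, so dim HL ≤ d − 1. Moreover, HL = 0 exactly when L ∈ ℳ.

Given f: L → L′ in ℛ, put

U = {x ∈ ρL : f(x) ∈ L′}.

Then U ∈ ℛ by (†), and ρU = ρL. So HL → HU is the quotient by ker Hf. A morphism g from L to an object of ℛ extends to U whenever Hg kills ker Hf. For f = 0 we obtain L → ρL, which is epic in ℛ.

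Thus Proposition 4.1 applies to the opposite categories. If ℳ has complements, then so does ℛ. In particular B ∈ ℛ has a reflexive complement. ∎

**End of the proof of Theorem A.** For d = 1, the hypothesis of Proposition 4.2 was established in §3. The order B′ is hereditary, so ℳ = add B′ has complements. Hence all layers of objects of dimension at most one are good. Apply Proposition 3.3. ∎

Propositions 4.1 and 4.2 now hold without any assumption about Theorem A.

## 5. Triangulated categories and regular rings

**Proof of Theorem B.** Fix an integer a. Let 𝒳_p consist of the objects with cohomology in degrees [a,p], all of whose cohomology objects have dimension at most one. Every object of dimension at most one lies in such a category. We use induction on p, starting from 𝒳_{a−1} = 0, and take H = Hᵖ.

For X ∈ 𝒳_p and a subobject U ⊆ HX, put Q = HX/U and form the triangle

X_U → X → Q[−p] → X_U[1].

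Then X_U ∈ 𝒳_p and HX_U = U. For Y ∈ 𝒳_p we have

Hom(Y,Q[−p]) = Hom(HY,Q), Hom(Y,Q[−p−1]) = 0.

So H lifts images, and X_U → X is monic in 𝒳_p. The objects killed by H form 𝒳_{p−1}. Proposition 4.1 completes the induction. ∎

For Theorem C we kill Ext classes by extensions, in the spirit of Auslander and Bridger [AB]. Let Γ be a module-finite R-algebra and i ≥ 1. Let 𝒴_i consist of the finitely generated modules Y with Extʲ(Y,Γ) = 0 for 0 < j < i. Put HY = Extⁱ(Y,Γ).

**Lemma 5.1.** *Let X ∈ 𝒴_i, and let V ⊆ HX be a submodule with Extʲ(V,Γ) = 0 for 0 ≤ j < i − 1. There is an exact sequence 0 → K → X_V → X → 0 such that:*

1. *X_V ∈ 𝒴_i, HX_V = HX/V, and Extʲ(X_V,Γ) ≅ Extʲ(X,Γ) for j > i;*
2. *for Y ∈ 𝒴_i, a map f: Y → X lifts to X_V if and only if (Hf)(V) = 0;*
3. *K has a finite projective resolution that stays exact under Hom(Y,−) for all Y ∈ 𝒴_i.*

*Proof.* Write D = RHom(−,Γ). Let Q be the initial part Q_{i−1} → ⋯ → Q₀ of a projective resolution of V by finitely generated modules, placed in cohomological degrees 1,…,i. Thus HⁱQ = V if i ≥ 2, while H¹Q = Q₀ if i = 1. The hypothesis on V gives DQ ≅ K[1] for a module K of projective dimension at most i − 1. Statement 3 follows by dimension shifting.

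For Y ∈ 𝒴_i, the complex DY has cohomology only in degree 0 and in degrees at least i. Since Q consists of projectives in degrees 1,…,i, there are natural isomorphisms

Ext¹(Y,K) ≅ Hom(Y,DQ) ≅ Hom(Q,DY) ≅ Hom(HⁱQ,HY).

Take the extension corresponding to HⁱQ ↠ V ⊆ HX. Naturality gives statement 2. Statement 1 follows from the cohomology sequence of the triangle Q → DX → DX_V → Q[1], because HʲQ = 0 for j ≠ 1, i. ∎

**Proof of Theorem C.** Auslander regularity means that gl.dim Γ < ∞, and that every submodule V of Extⁱ(Y,Γ), for finitely generated Y, has Extʲ(V,Γ) = 0 for j < i. So Lemma 5.1 applies to every V.

Let 𝒳_i consist of those Y ∈ 𝒴_i with dim Extʲ(Y,Γ) ≤ 1 for all j > 0. Regard H as a functor from 𝒳_i to the opposite of a module category. Lemma 5.1 verifies conditions 1 and 2 of Proposition 4.1, and the objects killed by H form 𝒳_{i+1}.

For i > gl.dim Γ we have 𝒳_i = add Γ, which has complements. By descending induction, 𝒳₁ has complements. It contains Γ ⊕ X. ∎

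## 6. The classification

We use two known facts about a complete normal local ℂ-algebra O of dimension two with residue field ℂ.

- If the class group Cl(O) is finitely generated, then O is rational [Li, §17; DITV, §3].
- If O is rational, there is a reflexive module T, having O as a summand, with gl.dim End_O(T) ≤ 3. One takes the sum of Wunram's special modules [IW, §2].

We also use *reflexive equivalence*. For a nonzero reflexive module T over a normal noetherian domain O, the functor Hom_O(T,−) identifies reflexive O-modules with those End_O(T)-modules that are reflexive over O [IR, §2]. Every maximal order in a matrix algebra over the fraction field of O has the form End_O(T) [AG].

**Lemma 6.1.** *If O is a rational surface singularity as above, the category of reflexive O-modules has complements.*

*Proof.* Choose T with gl.dim End_O(T) ≤ 3 as above, and put Γ = End_O(T). We may work in the category 𝒳 of Γ-modules that are reflexive over O. A reflexive O-module is the kernel of a map between free modules. So each object of 𝒳 is a second syzygy over Γ, and has projective dimension at most one.

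Put H = Ext¹_Γ(−,Γ). Its values are O-torsion, so they have dimension at most one. The objects killed by H form add Γ. For i = 1, Lemma 5.1 imposes no condition on V, and K is projective. Hence X_V again lies in 𝒳. Apply Proposition 4.1. ∎

**Proof of Theorem D: sufficiency.** By Proposition 3.3 and §4, it suffices to show that each layer B of a two-dimensional module Y is good.

If dim R/𝔭 = 2, then R_𝔭 is an artinian principal ideal ring, so Y_𝔭 is a direct sum of cyclic modules. Therefore End(Y_𝔭) modulo its radical is a product of matrix algebras over the fraction field of R/𝔭. Hence Σ_Y⁻¹B is a product of such matrix algebras.

By reflexive equivalence, the category ℳ of Proposition 4.2 is a product of categories of reflexive modules over normalizations of rings R/𝔭. These have complements by Lemma 6.1. So B is good. ∎

**Proof of Theorem D: necessity.** We use the Grothendieck group obstruction of [DITV]. Suppose X has a complement X′, and put Γ = End(X ⊕ X′). This ring is semiperfect of finite global dimension, so G₀(Γ) is finitely generated. If e is the projection onto X, then N ↦ Ne induces a surjection G₀(Γ) → G₀(End X). Factoring out a nilpotent ideal does not change G₀, and G₀ of a normal domain surjects onto its class group. Thus:

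(‡) If X has a complement, and End(X) modulo a nilpotent ideal is a normal domain O, then Cl(O) is finitely generated.

Put O₀ = ℂ[[x,y,z]]/(x³+y³+z³). Its class group contains the group of complex points of the Fermat cubic, which is divisible and uncountable. Let O ⊇ O₀ be a finite extension of normal domains, of degree n. The image of the norm Cl(O) → Cl(O₀) contains n·Cl(O₀). So Cl(O) is not finitely generated.

Now assume mod R has complements.

*Rationality.* The normalization O of any R/𝔭 satisfies End_R(O) = O. So Cl(O) is finitely generated, by (‡). When dim R/𝔭 = 2, this shows that O is rational.

*Dimension.* If dim R ≥ 3, some three-dimensional domain quotient of R is a finite extension of ℂ[[x,y,z]]. Choose a prime 𝔭 of R lying over (x³+y³+z³). The normalization of R/𝔭 is a finite extension of O₀, contradicting finite generation of its class group. Hence dim R ≤ 2.

*The generic rings.* Suppose dim R/𝔭 = 2 and R_𝔭 is not a principal ideal ring. Choose a Noether normalization P = ℂ[[x,y]] ⊆ R, and let K be the residue field of R_𝔭. By separability, R_𝔭 has a coefficient field containing the fraction field of P. So R_𝔭 surjects, as a P-algebra, onto K[a,b]/(a,b)².

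Let L = K(z), where z³ = −x³ − y³. Make V = L[ε]/(ε²) an R_𝔭-module by letting a and b act as ε and zε. An endomorphism of V induces a K-linear map on V/εV that commutes with z, and so is multiplication by an element of L. This gives a surjection End(V) → L with square-zero kernel.

Let O be the integral closure of P in L. It is a finite extension of O₀ and acts on V by multiplication. Choose a finitely generated O-stable R-submodule X ⊆ V with X_𝔭 = V. The image of End_R(X) in L contains O and is finite over P, so it equals O. The kernel is nilpotent. This contradicts (‡). ∎

The argument for (‡) applies in any R-category over a complete local ring. So the two-dimensional ℂ[[x,y,z]]-module O₀ is not a summand of any finitely generated module, or bounded complex of such modules, whose endomorphism ring has finite global dimension. The dimension bounds in Theorems A–C are therefore sharp.

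## 7. Proof of Theorem E

**The upper bound.** We use the dual of Iyama's construction [C, Example 3.12]. Put X₁ = X and X_{i+1} = X_i/K_i, where K_i is the intersection of the kernels of the radical endomorphisms of X_i. Endomorphism rings in a length category are semiprimary.

Finitely many kernels suffice to define K_i. Hence X_j embeds in a power of X_i whenever j ≥ i. It follows that every radical map X_i → X_j with j ≥ i kills K_i.

Suppose X_ℓ ≠ 0, and let S be a simple subobject of X_ℓ. Then Hom(S,X_i) ≠ 0 for all i ≤ ℓ. Since rad End(X_i) is nilpotent, it annihilates some nonzero map S → X_i. So S embeds in K_i, and

[X_{i+1} : S] < [X_i : S] for 1 ≤ i ≤ ℓ.

Thus ℓ ≤ [X : S] ≤ σ(X).

Put 𝒞_i = add(⊕_{j≥i} X_j). The subobject K_i is fully invariant. Let N be an indecomposable summand of X_i that is not in 𝒞_{i+1}. Then N → N/(N ∩ K_i) is an epic left 𝒞_{i+1}-approximation, and every radical map from N to 𝒞_i factors through it. After deleting repetitions, the 𝒞_i therefore form a left complete total rejective chain of length at most σ(X). Apply [C, Theorem 3.8].

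**The lower bound.** Let d = n − 1. On ℙᵈ over an algebraically closed field, take Beilinson's tilting bundle 𝒯 = 𝒪 ⊕ ⋯ ⊕ 𝒪(d), and put B = End(𝒯). Choose finitely many points p such that no nonzero form of degree at most d vanishes at all of them. The B-modules M_p = Hom(𝒯,𝒪_p) are pairwise nonisomorphic, nonprojective, indecomposable and of dimension n. By evaluation, each indecomposable projective B-module embeds in ⊕M_p through a radical map.

Regard X = B ⊕ (⊕M_p) as a module over Λ = End_B(X). Since X is a generator over B, we have End_Λ(X) ≅ Bᵒᵖ.

The simple Λ-modules correspond to the indecomposable B-summands N of X, and the one corresponding to N has multiplicity dim N in X. The radical embeddings above show that only the simples corresponding to the M_p occur in the socle of X. Hence σ(X) = n.

For any X′, the algebra Γ = End_Λ(X ⊕ X′)ᵒᵖ has B as a corner eΓe. As B has finite global dimension, multiplication by e is essentially surjective on bounded derived categories. Rouquier's bounds for the dimension of a triangulated category [Ro, §7] give

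gl.dim Γ ≥ dim Dᵇ(mod Γ) ≥ dim Dᵇ(mod B) = dim Dᵇ(coh ℙᵈ) ≥ n − 1. ∎
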